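# The Zero-Error Capacity of Exact and Noisy Duplication Channels with Bounded Duplication Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** DNA is a dense and durable storage medium, but data kept in a living organism accumulates tandem duplications. We consider the channel that applies any number of exact duplications of length at most $k$, together with at most $t$ noisy duplications, to a $q$-ary word. For $t=0$, we determine the zero-error capacity within an absolute constant factor for all $q\ge3$ and $k\ge2$. It is $\Theta(2^q/k)$ when $k\ge 2^q$, and asymptotically $\log_2(q-\log_2k)$ when $q-\log_2 k$ is large. For $q\ge5$, any sublinear number of noisy duplications can be corrected with no loss of rate. The DNA alphabet behaves differently. For $q=4$, the capacity is asymptotic to $\log_2(26+2\sqrt{145})/k$ without noise. For $k\ge100$, one noisy duplication lowers it to exactly $\log_2\lambda$, where $\lambda^k=2(\lambda+1)$, and with two noisy duplications no code of any length has more than 316 codewords. We also find the exact ternary capacity for $k\ge16$.

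## I. Introduction

Storing data in the DNA of a living organism offers high density and a long lifetime, at the price of mutations in every generation. A tandem duplication places a copy of a substring next to the original, as in $\mathsf{ACGT}\to\mathsf{ACG\underline{ACG}T}$. Since these errors accumulate, one wants codes that correct arbitrarily many of them.

Jain, Farnoud, Schwartz, and Bruck [1] found optimal codes for duplications of one fixed length and for lengths at most 2. Kovačević [2] determined the capacity for lengths at most 3. These results depend on each word having a unique duplication root, which fails for lengths at most $k$ once $k\ge4$ [1]. Codes for larger $k$ appear in [3], [4], and codes for disjoint duplications in [5]. To our knowledge, the published literature has no matching bounds for $k\ge4$. Even deciding whether two words are confusable has been conjectured to be undecidable there [6].

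A copy may also be noisy, as in $\mathsf{ACGT}\to\mathsf{ACG\underline{ATG}T}$. For duplications of one fixed length, Tang and Farnoud [7] showed that one noisy duplication costs no asymptotic rate, and proposed the study of several. For lengths at most 3, codes that also correct edits were given in [8], [9], and for $q\ge4$ a constant number of edits costs no rate [9].

This paper addresses both the capacity and the cost of noise for lengths at most $k$. Let $C_q(k,t)$ be the capacity in bits with $t$ noisy duplications, and put $d=q-\log_2k$. We show that, with absolute implied constants,
$$C_q(k,0)=\Theta(2^d)\ \text{ for } d\le2,\qquad 2^{C_q(k,0)}=d+O(\log d)\ \text{ for } d\ge2 .$$
Thus doubling the duplication length costs about one symbol of the alphabet. The effect of noise depends sharply on $q$:

| | $t=0$ | $t=1$ | $t\ge2$ |
|---|---|---|---|
| $q=3,\ k\ge16$ | $\log_2\lambda$, where $\lambda^k=\lambda+1$ | $0$ | $0$ |
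| $q=4,\ k\ge100$ | $(5.646\ldots+o(1))/k$ | $\log_2\lambda$, where $\lambda^k=2(\lambda+1)$ | $0$ |
| $q\ge5$, all $k$ | $C_q(k,0)$ | $C_q(k,0)$ | $C_q(k,0)$ |

In place of unique roots, we use the invariant of Green and Rees for free idempotent semigroups [10], [11]. Lemma 2 is a quantitative form of a step in their proof. Our markers build on the observation of Jain, Farnoud, and Bruck [12] that duplications cannot create a long square-free word between two occurrences of another symbol. Markers with an outer code were used for short duplications in [8]. One converse uses a coin-tossing argument similar to that of [2].

Section II fixes notation, Section III analyzes the channel, and Section IV gives the codes and capacities. The proofs are in the appendices.

## II. Notation and Preliminaries

Throughout, $q\ge3$, $k\ge2$, $\Sigma_q=\{0,\dots,q-1\}$, $\Lambda$ is the empty word, and $\log=\log_2$. The *content* $c(w)$ is the set of symbols of $w$. A *window* is a substring of length at most $k$. A word is *$r$-sparse* if each window contains at most $r$ distinct symbols.

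An exact duplication maps $uvw$ to $uvvw$, where $|v|\le k$. We write $x\Rightarrow y$, and call $y$ a *descendant* of $x$, if exact duplications lead from $x$ to $y$. If $x$ begins or ends with $a^k$, so do its descendants. In a *noisy* duplication the copy is at Hamming distance 1 from $v$. Inserting any symbol after an existing one is an exact or noisy duplication of length 1.

Two words are *$t$-confusable* if they can produce the same word, each using any number of exact and at most $t$ noisy duplications. For $t=0$ we write $x\bowtie y$. This relation is not transitive, but it is compatible with concatenation. Let $A_q(n;k,t)$ be the largest size of a subset of $\Sigma_q^n$ with no two $t$-confusable words, and
$$C_q(k,t)=\limsup_{n\to\infty}\tfrac1n\log A_q(n;k,t).$$
Shorter codewords can be padded by repeating their last symbol. Hence, if a family of pairwise non-$t$-confusable words has $\sum_x z^{|x|}=\infty$, then $C_q(k,t)\ge\log(1/z)$.

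An *$r$-stretch* of $w$ is a maximal substring with exactly $r$ distinct symbols. If $|c(w)|=h\ge1$, then $w^-$ and $w^+$ denote the longest prefix and the longest suffix with $h-1$ distinct symbols. Consecutive $r$-stretches $T,T'$ overlap in $T^+=T'^-$. These overlaps, extended by one symbol on each side, are exactly the minimal substrings with $r+1$ symbols. So a word is $r$-sparse if and only if all these overlaps have length at least $k-1$. For $r=2$ the overlap is a run, which we call a *joint*.

Define the *signature* recursively by $\sigma(\Lambda)=\varnothing$ and
$$\sigma(w)=(\sigma(w^-),\,a,\,b,\,\sigma(w^+)),$$
where $a$ follows $w^-$ and $b$ precedes $w^+$. We use two known results.

- Two words have equal signatures if and only if they are connected by duplications and their inverses, of unrestricted length [10], [11, Ch. 2]. In particular, duplications preserve signatures, and equality of signatures is compatible with concatenation.
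- Call a word a *root* if it has no substring $aa$ or $abab$. Every word descends from a unique root by duplications of length at most 2. Words with the same root have a common descendant under such duplications [1].

We write $x\approx y$, and say that $x$ and $y$ are in the same *class*, if they have the same root. Thus $x\approx y$ implies $x\bowtie y$.

## III. Bounded Duplication Channels

We begin with what the channel preserves.

**Lemma 1.** *(i) If $|c(v)|\le r$, the $r$-stretches of $uvw$ and $uvvw$ correspond in order, and each is either unchanged or undergoes the duplication of $v$.*

*(ii) If $x$ is $r$-sparse and $x\Rightarrow y$, then $y$ is $r$-sparse and its $r$-stretches are descendants of those of $x$, in order.*

Let the *list* $E(w)$ be the sequence of contents of the 2-stretches of $w$. By Lemma 1, duplicating a substring with at most two distinct symbols preserves the list. In a root, every 2-stretch has the form $ab$ or $aba$, and each joint is the symbol common to two adjacent entries. Hence a class is determined by its list and its two end symbols, and descendants of a 2-sparse word stay in its class.

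Any sequence of pairs in which adjacent pairs share exactly one symbol is a list, with any end symbols taken from the end pairs. The signature of a word determines the first two and the last two entries of its list.

The next theorem shows that a short word carries no information beyond its signature, whatever the alphabet size.

**Theorem 1.** *If $\sigma(x)=\sigma(x')$ and $|x|,|x'|\le k/3$, then $x\bowtie x'$.*

Over small alphabets, long words can lose everything except their ends. Let $k_3=16$ and $k_4=100$.

**Theorem 2.** *Let $x,x'$ have the same content, of size $h\in\{3,4\}$, and let $k\ge k_h$. Suppose both begin with $p$ and both end with $p'$, where each of $p,p'$ consists of $r$ distinct symbols and $2\le r\le h$. Then $x$ and $x'$ are $(h-r)$-confusable.*

**Example.** The words $x=01^k2$ and $x'=01^k2^k0^k1^k2$ have the same signature. They are 2-sparse and have different lists, so they are not confusable. For $k\ge16$, Theorem 2 shows that they are 1-confusable.

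## IV. Error-Correcting Codes for Bounded Duplication Channels

Our first code keeps every window one symbol short of the full alphabet. We describe it in the move-to-front representation [13]. A *program* starts from $0^k1^k\cdots(q-1)^k$. The instruction $j\in\{1,\dots,q\}$ appends the $j$th distinct symbol met when reading the current word from right to left.

**Construction 1.** Define sets of instruction sequences by $R_1=\{\Lambda\}$ and $R_j=R_{j-1}\cup R_{j-1}\,j\,R_{j-1}$. The codewords are the outputs of all concatenations of blocks $B\,1^{k-2}\,q$ with $B\in R_{q-1}$.

**Theorem 3.** *Construction 1 corrects any number of exact duplications. With $d=q-\log k$,*
$$\frac{2^d}{8+2^{d+1}}\le C_q(k,0)\le20\cdot2^d,$$
*and $2^{C_q(k,0)}=d+O(\log d)$ for $d\ge2$, with an absolute constant.*

With five symbols, there are markers that exact duplications can neither destroy nor create.

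**Construction 2.** Let $q\ge5$. Let $\mathcal D\subseteq\Sigma_q^m$ correct exact duplications. Suppose all its words begin with a run of $a$ followed by $b\ne a$, and end with $b'\neq a'$ followed by a run of $a'$. Choose symbols $\#\notin\{a,b,a',b'\}$ and $e\notin\{\#,b,b'\}$.

Let $\tau$ be an infinite square-free word [11, Ch. 2] on three symbols other than $\#$ and $e$. As in [14], put $\theta=e\tau_1\tau_2e\tau_3\tau_4e\cdots$. For $L>k$ with $L\equiv1\pmod 3$, let $\theta_L$ be its prefix of length $L$, and let $G_L$ be $\theta_L$ with each symbol repeated $k$ times. With $W=a'^k\#^kG_L\#^ka^k$, an outer codeword $(c_1,\dots,c_N)\in\mathcal D^N$ is stored as
$$W\,(a^kc_1a'^k)\,W\cdots(a^kc_Na'^k)\,W .$$

**Theorem 4.** *For $q\ge5$, every $k$, and $t=t(n)=o(n)$,*
$$\lim_{n\to\infty}\tfrac1n\log A_q(n;k,t)=C_q(k,0).$$
*The same rate is achievable if the $t$ errors are arbitrary insertions, deletions, or substitutions.*

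Now let $q=4$. A 3-stretch $T$ determines the content of the next 3-stretch $T'$, as well as $T'^-=T^+$. This leaves 12 signatures for $T'$: three choices for the symbol missing from $T'^+$, and four for the end symbols of $T'^+$. It leaves $2^m$ classes for $T'$ with $m$ joints.

**Construction 3.** Let $q=4$ and fix $m_0\ge1$.

(i) Take the outputs of programs made of blocks $B\,1^{k-2}f$, where $B\in\{\Lambda,2\}$, $f\in\{3,4\}$, and $f=4$ in every $m_0$th block. Among those of length $n$, choose a maximal set with no two 1-confusable.

(ii) Start from $01^k2$, regarded as a 3-stretch of type R, and add one 3-stretch at a time. Each is a root, except that certain joints are lengthened to $k$. The options are as follows.

- *Type R:* any class with at most $m_0$ joints, all lengthened.
- *Type L after R:* one fixed word with $m_0+5$ joints for each of the 12 signatures.
- *Type L after L:* one fixed word with $m_0+5$ joints for each of the 24 choices of a signature and a third list entry, with the first joint lengthened.

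**Theorem 5.** *Let $q\in\{3,4\}$ and $k\ge k_q$.*

*(a) For all $n$ and $t\ge q-2$, we have $A_q(n;k,t)\le51$ if $q=3$, and $A_q(n;k,t)\le316$ if $q=4$.*

*(b) $C_q(k,q-3)=\log\lambda$, where $\lambda>1$ satisfies $\lambda^k=(q-2)(\lambda+1)$.*

*(c) With $\gamma=\log(26+2\sqrt{145})\approx5.646$, we have $C_4(k,0)\le\gamma/(k-2)$ and $\lim_{k\to\infty}kC_4(k,0)=\gamma$.*

For large $k$, the DNA alphabet therefore carries about $5.65$ bits per $k$ symbols without noise and about 2 bits with one noisy duplication. With two, the rate is zero.

## V. Conclusion

We determined the order of the zero-error capacity for every alphabet size $q\ge3$ and every bound $k\ge2$ on the duplication length. We also showed that five is the smallest such alphabet size for which noise never costs rate.

The thresholds $k_3$ and $k_4$ were not optimized. Some threshold is necessary, since edits cost no rate for $q=4$ and $k=3$ [9]. The least valid thresholds, the sharp constants for $q\ge5$, and efficient versions of the greedily chosen codes remain open.

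## Appendix A. Proof of Lemma 1

(i) An $r$-stretch and both its neighbors cannot all lie in $v$ or in $vv$, since these have at most $r$ symbols. So each $r$-stretch of $uvw$ does exactly one of the following: it has its right neighbor in $uv$, it has its left neighbor in $vw$, or it contains $v$.

The same holds in $uvvw$, with "contains $vv$" as the third case. Indeed, suppose a stretch has its right neighbor in the second copy and its left neighbor outside $vw$. It misses a symbol of $v$, so its left neighbor lies in the first copy, which is impossible. The mirror case is the same. The three cases now correspond in order.

(ii) A window of $uvvw$ either lies in $uv$, $vw$, or $vv$, or it contains a whole copy of $v$ and has the content of a shorter substring of $uvw$. So sparseness is preserved, and (i) applies at every step. ∎

## Appendix B. Proof of Theorem 1

Let $s(w)$ be the sum, over $a\in c(w)$, of the number of symbols after the last $a$ in $w$.

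**Lemma 2.** *Suppose that in $xy$ every symbol of $y$ has an earlier occurrence at distance at most $k$. Then $x\Rightarrow xyg$ for a word $g$ with*
$$|g|=(|c(x)|-1)|y|+s(x)-s(xy).$$
*The mirror statement also holds.*

*Proof.* Suppose $xy'g'$ has been produced and the next symbol of $y$ is $a$. Write $xy'=x_1ax_2$ with $a\notin c(x_2)$. Duplicating $ax_2$ gives $xy'a\,x_2g'$. The length of $g'$ grows by $|x_2|$, while $s$ changes by $|c(x)|-1-|x_2|$. ∎

**Lemma 3.** *Let $c(p)=c(p')\supseteq c(mm')$ and $|pmp'|,|pm'p'|\le k$. There is a word $G$ with $mp'\Rightarrow Gp'$ and $pm'\Rightarrow pG$. In particular, $pmp'\bowtie pm'p'$.*

*Proof.* By Lemma 2, $p\Rightarrow pmp'g$ and $p'\Rightarrow g'pm'p'$ for some $g,g'$. Then
$$mp'\Rightarrow mg'(pm'p')\Rightarrow mg'(pm'p')(pm'p')\Rightarrow mg'pm'p'\,(pmp'g)\,m'p',$$
$$pm'\Rightarrow(pmp')gm'\Rightarrow(pmp')(pmp')gm'\Rightarrow pm\,(g'pm'p')\,pmp'gm'.$$
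Take $G=mg'pm'p'pmp'gm'$. ∎

We prove Theorem 1 by induction on $|c(x)|$, the empty word being trivial. Write
$$xx=(x^-a)\,m\,(bx^+),\qquad x'x'=(x'^-a)\,m'\,(bx'^+).$$
Apply Lemma 3 with $p=x'^-a$ and $p'=bx^+$. Both relevant lengths are at most $3\max(|x|,|x'|)\le k$. We obtain $x\Rightarrow x^-aGbx^+$ and $x'\Rightarrow x'^-aGbx'^+$. By induction, $x^-\bowtie x'^-$ and $x^+\bowtie x'^+$. ∎

## Appendix C. Proof of Theorem 2

Call a word *full* if it contains all $h$ symbols.

**Step 1: compression.** We assign to each full word $w$ a root $\hat w$ with the following properties.

1. $\hat w\bowtie w$.
2. If $h=4$, each 3-stretch of $\hat w$ contains at most thirteen 2-stretches.
3. The shortest full prefix of $\hat w$ depends only on that of $w$. If $w$ begins with $r$ distinct symbols, then $\hat w$ begins with the same $r$ symbols. The same holds for suffixes.

For $h=3$, take the root of $w$. Let $h=4$. For a 3-stretch $T$, let the word $\mu$ record which symbol of $T$ each of its 2-stretches misses. Adjacent symbols of $\mu$ differ.

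A *reduction* replaces a substring $\nu\nu$ or $\nu o\nu$ of $\mu$ by $\nu$. Here $\nu=\nu_1\cdots\nu_j$ with $2\le j\le6$ and $\nu_1\ne\nu_j$, and $o$ is the third symbol. Reductions keep the first two and the last two entries of $\mu$, so different 3-stretches do not interfere. Reduce each $\mu$ by a fixed rule until no reduction applies. Let $\hat w$ be the root with the resulting list and the end symbols of $w$. Property 3 follows.

For property 2, encode an irreducible $\mu$, in the manner of [15], by writing $\mathsf s$ when $\mu_{i+2}=\mu_i$ and $\mathsf r$ otherwise. The patterns $\mathsf{ss}$, $\mathsf{rrr}$, $\mathsf{rsrsr}$ correspond to the reducible words $abab$, $abcab$, $abcbabc$. So $\mathsf{srs}$ can occur only at an end, and the encoding without its end letters is a substring of $(\mathsf{rrs})^\infty$. Hence $\mu$ without its end symbols has period 6. If $|\mu|\ge14$, then $\mu$ contains $\nu\nu$ with $|\nu|=6$, a contradiction.

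For property 1, call a word *tight* if it has no substring $aa$ and all its 2-stretches have length at most 4. The root $\hat w$ is tight. We undo the reductions one at a time while preserving tightness.

Let $S_1,\dots,S_j$ be the 2-stretches corresponding to $\nu$, so $c(S_1)=\{\nu_j,o\}$ and $c(S_j)=\{\nu_1,o\}$. If $S_1$ or $S_j$ has length 2, duplicate it. Let $v$ run from the last two or three symbols of $S_1$ to the first two or three symbols of $S_j$. Choose it to end with $\nu_1$, and to begin with $o$ (to obtain $\nu\nu$) or with $\nu_j$ (to obtain $\nu o\nu$). Then $|v|\le3j-1\le17$. Duplicate $v$.

In the first case, the last 2-stretch of the first copy gains one symbol. In the second case, a new 2-stretch $\nu_1\nu_j$ appears between the copies. Either way, the list is the desired one and the word is tight. So $\hat w$ has a descendant in the class of $w$, and $\hat w\bowtie w$.

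**Step 2: a short word can imitate a long one.** Let $X,X'$ be full. Let $M$ be the shortest full prefix of $\hat X'$, and $M'$ the shortest full suffix of $\hat X$. We claim that
$$MX\bowtie X'M'.\tag{1}$$

Call a minimal full substring of a root an *anchor*. Anchors have length 3 if $h=3$, and length 4 or 5 if $h=4$. An anchor has $s\le\binom h2+h-3$, while every full word has $s\ge\binom h2$. Let $A$ be the anchor ending $M$, and $A'$ the anchor starting $M'$.

Cut $\hat X'$ after each anchor, giving $\hat X'=MC_1\cdots C_N$ with $C_N$ possibly empty. Each $C_i$ has length at most $|T|-|T^-|$ for some $(h-1)$-stretch $T$. This is at most 2 if $h=3$, and at most 24 if $h=4$ by property 2.

First duplicate $A$. Then, for $i=1,\dots,N$, apply Lemma 2 to the anchor ending $MC_1\cdots C_{i-1}$, with $y=C_iA'$. This gives
$$M\Rightarrow\hat X'\,U,\qquad U=A'g_N\,A'g_{N-1}\cdots A'g_1\,A,$$
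where $|g_i|\le10$ if $h=3$, and $|g_i|\le3\cdot29+1=88$ if $h=4$. Symmetrically, with the same bounds,
$$M'\Rightarrow U'\hat X,\qquad U'=A'\,g'_1A\,g'_2A\cdots g'_{N'}A .$$
Duplicating anchors gives
$$U\Rightarrow(A'g_NA')\cdots(A'g_2A')\,(A'g_1A)\,(AA)^{N'-1},$$
$$U'\Rightarrow(A'A')^{N-1}\,(A'g_1'A)\,(Ag_2'A)\cdots(Ag'_{N'}A).$$
Each bracket has length at most $k_h$, so corresponding brackets are confusable by Lemma 3. Thus $U\bowtie U'$. Now $MX\Rightarrow\hat X'UX$ and $X'M'\Rightarrow X'U'\hat X$, and property 1 gives (1).

**Step 3: the noise.** Let $M$ be the shortest full prefix of $\hat x'$, and $M'$ the shortest full suffix of $\hat x$. By property 3, $M$ begins with $p$ and $M'$ ends with $p'$. By property 2, or directly if $h=3$, both have length at most $k$.

Duplicate $p$ to get $x\Rightarrow px$. Extend the first $p$ to $M$ as in Lemma 2, inserting each of the $h-r$ new symbols by a noisy duplication. This produces $MX$ with $X=gx$. In the same way $x'$ produces $X'M'$ with $X'=x'g'$, where each insertion again follows an existing symbol. By property 3, the words $M,M'$ are those of Step 2 for $X,X'$. So (1) applies. ∎

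## Appendix D. Proof of Theorem 3

**Correctness.** In a codeword, a minimal substring with $q$ symbols either lies in the initial word or ends with an instruction $q$, which follows a run of length at least $k-1$. So codewords are $(q-1)$-sparse. By Lemma 1, every descendant reveals the sequence of signatures of the $(q-1)$-stretches.

For $1\le h\le q-2$, we show that the sequence for $h+1$ determines the sequence for $h$. Let $T$ be an $(h+1)$-stretch. Once all symbols of $T$ have appeared in it, its remaining symbols have rank at most $h+1$ in the move-to-front order. An $h$-stretch then ends exactly before each instruction $h+1$. Two such instructions are always separated by a larger one. So $T$ contains two or three $h$-stretches.

The first is $T^-$ and the last is $T^+$. Let them miss the symbols $a$ and $b$ of $T$. There are exactly two if and only if $a\ne b$ and $b\notin c((T^-)^+)$. Otherwise the middle one, $S$, satisfies
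$$S^-=(T^-)^+,\qquad S^+=(T^+)^-,\qquad c(S)=c(S^-)\cup\{a\}.$$
In both cases $\sigma(T)$ determines all their signatures. Consecutive $(h+1)$-stretches share exactly one $h$-stretch, so the claim follows.

At $h=1$ we obtain the sequence of run symbols. This gives all instructions other than 1, and hence the program.

**Lower bounds.** By induction, $|R_{q-1}|\ge2^{2^{q-3}}$ and its members have length below $2^{q-2}$. So the rate is at least $2^{q-3}/(k+2^{q-2})=2^d/(8+2^{d+1})$.

Next suppose $\lambda=d-3\log d-5\ge2$ with $d\ge2$, and put $z=1/\lambda$. Let $f_j=z\sum_{B\in R_j}z^{|B|}$, so that $f_1=z$ and $f_{j+1}=f_j+f_j^2$. The blocks have generating function $z^{k-2}f_{q-1}$. So $C_q(k,0)\ge\log\lambda$ provided $f_{q-1}\ge\lambda^k$.

In one step, $\eta=1/f_j$ decreases by $\eta/(\eta+1)$. While $\eta\ge1$, the positive quantity $\eta+2\ln(\eta+1)$ therefore decreases by at least $\eta(\eta+3)/(\eta+1)^2\ge1$. So $f_j>1$ after $\lceil\lambda+2\ln(\lambda+1)\rceil$ steps. One more step gives $f_j\ge2$, and $\lceil\log(k\log\lambda)\rceil$ further steps give $f_j\ge\lambda^k$. The total is at most $\lambda+3\log d+\log k+3=q-2$ steps, as required.

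**Upper bounds.** For $k=2$, the bound $C_q\le\log q$ suffices. Let $k\ge3$ and $\ell=\lfloor k/3\rfloor\ge k/5$. Cut words into blocks of length $\ell$. By Theorem 1, words whose blocks have the same signatures are confusable. So $C_q(k,0)\le\frac1\ell\log K$, where $K$ counts the signatures of words of length at most $\ell$.

Call a word *minimal* if no shorter word has its signature. Substrings of minimal words are minimal. For $0<z\le1$, let $F_h=\sum z^{|w|}$ over the minimal words on a fixed alphabet of size $h$.

A minimal word is covered by $w^-a$ and $bw^+$, since anything between them could be deleted. So it has the form $u\alpha\beta v$, where $u,v$ are minimal, $u$ avoids some $a$, $v$ avoids some $b$, $\alpha\in\{\Lambda,a\}$, and $\beta\in\{\Lambda,b\}$. Thus $F_h\le(2hF_{h-1})^2$.

Fix $0\le j\le q$ and $z=1/(j+1)$. Then $F_j\le\sum_i(jz)^i=j+1$. Iterating, and using concavity of the logarithm,
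$$\log F_q\le2^{q-j}\Big(\log F_j+2\sum_{i\ge1}2^{-i}\log(2j+2i)\Big)\le2^{q-j}\big(\log(j+1)+2\log(2j+4)\big).$$
Since $K\le z^{-\ell}F_q$,
$$C_q(k,0)\le\log(j+1)+5\cdot2^{d-j}\big(\log(j+1)+2\log(2j+4)\big).$$
Taking $j=0$ gives $20\cdot2^d$. For $d\ge2$, taking $j=\lceil d+2\log d\rceil$ gives $2^{C_q}\le d+O(\log d)$. If this $j$ exceeds $q$, use $2^{C_q}\le q$ instead. ∎

## Appendix E. Proof of Theorem 4

A noisy duplication is an exact one followed by a substitution, so we allow $t$ arbitrary edits.

**Markers cannot be created.** The word $\theta$ is square-free. Indeed, a square containing $e$ has period divisible by 3 and yields a square in $\tau$, and a square without $e$ would be a repeated symbol. Also, any three consecutive symbols of $\theta$ are distinct. So its 2-stretches have length 2, and any $j\ge2$ consecutive entries of its list determine the corresponding $j+1$ symbols.

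We claim that if $E(w)=E(\theta_L)$, then $w$ contains no square $vv$ with $|c(v)|\ge3$. Suppose it does, and let $E(v)$ have $j\ge2$ entries. The 2-stretches of each copy extend to consecutive 2-stretches of $w$. A 2-stretch strictly between the two groups must consist of the last run of the first copy and the first run of the second, so there is at most one. Hence $E(v)$ occurs in $E(w)$ at two positions that are between $j-1$ and $j+1$ apart. Then a word of length $j+1$ occurs twice in $\theta$ at distance at most $j+1$. This yields a square, a contradiction.

A *gap* is a maximal $\#$-free substring. It is *marked* if its list is $E(\theta_L)$, in which case its length is at least $L>k$. We consider each kind of error.

- A duplication containing $\#$ amounts to an insertion next to a $\#$. It keeps all existing gaps and adds only gaps shorter than $k$.
- Any other duplication changes one gap. If the result is marked, then by the claim $|c(v)|\le2$, so the gap was already marked.
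- An edit creates at most two new gaps.

So duplications never increase the number of marked gaps, and an edit increases it by at most 2.

**The inner code.** Start with an optimal code of large length $m$. Discard the constant words and keep the most frequent quadruple $(a,b,a',b')$. Put $L_0=\lceil\sqrt m\rceil>k$. There are $2L_0$ values $L\equiv1\pmod3$ in $[L_0,7L_0)$. A codeword has at most $L_0$ gaps of length at least $L_0$, and each is marked for at most one $L$. So for some $L$, at least half the codewords have no marked gap. Let these form $\mathcal D$. Then $|\mathcal D|\ge(A_q(m;k,0)-q)/(2q^4)$, and a received word has at most $N+1+2t$ marked gaps.

**Edits are local.** View the stored word as a concatenation of the pieces $W$ and $a^kc_ia'^k$. Call a piece *dirty* once an edit occurs in it. Duplicating $v=v_1v_2$ is the same as inserting $v_2v_1$ between $v_1$ and $v_2$, for any split. If $v$ meets a dirty piece, we make the insertion there. Otherwise $v$ lies in one clean piece, or straddles the boundary of two. In the latter case $v$ is a power of one symbol, and the insertion can be made in either piece. So at most $t$ pieces are dirty, and each clean piece is a descendant of the original one.

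**Decoding.** In a clean marker, the gap $G_L$ persists and changes only by internal duplications. It is 2-sparse, so it stays marked. It always begins and ends with $e^k$. Hence the rest of the marker uses only $a',\#,e$ on its left, and only $a,\#,e$ on its right.

Suppose the $i$th data piece and both adjacent markers are clean. Then their two marked gaps are consecutive marked gaps. In the substring between them, the first $b$ and the last $b'$ belong to the data piece. Take the part from the run of $a$ preceding this $b$ to the run of $a'$ following this $b'$. It is a descendant of $c_i$, so it determines $c_i$.

Apply this rule between all consecutive marked gaps, writing an arbitrary value when it fails. The resulting sequence has length at most $N+2t$ and contains all but $2t$ of the $c_i$, in order. So two outer words with a common output have a common subsequence of length $N-6t$.

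A greedy choice avoids this with at least $|\mathcal D|^{N-6t}/\binom N{6t}^2=|\mathcal D|^{N-o(N)}$ outer words. The stored length is $N(m+O(k\sqrt m))$. Therefore
$$\liminf_{n\to\infty}\tfrac1n\log A_q(n;k,t)\ge\frac{\log|\mathcal D|}{m+O(k\sqrt m)} .$$
Let $m\to\infty$ along a sequence attaining $C_q(k,0)$. The converse is immediate from $A_q(n;k,t)\le A_q(n;k,0)$. ∎

## Appendix F. Proof of Theorem 5

**Part (a).** Classify words by their content, their first two distinct symbols $a,b$, and their last two distinct symbols $b',a'$. Words of one type with at most two symbols are in the same class.

Any other word has a descendant $a^ix_0a'^j$, where $i,j\ge1$ and $x_0$ begins with $ab$ and ends with $b'a'$. By Theorem 2 with $r=2$, words of one type are $(q-2)$-confusable. The number of types is $q+\sum_{h\ge2}\binom qh(h(h-1))^2$, which is 51 for $q=3$ and 316 for $q=4$.

**Reduction to sparse words.** A *clique* is a set of words that are pairwise related by $\bowtie$.

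**Lemma 4.** *Let $r=q-t\in\{3,4\}$ and $k\ge k_q$. If the $(r-1)$-sparse words of length at most $n$ can be covered by $O(\beta^n)$ cliques, then $C_q(k,t)\le\log\beta$.*

*Proof.* Let $x\in\Sigma_q^n$ not be $(r-1)$-sparse. Among its windows with exactly $r$ symbols, let $w$ start first and $w'$ end last. The prefix $P$ before $w$ and the suffix $S$ after $w'$ are $(r-1)$-sparse, and $|P|+|S|\le n$.

Let $p$ list the symbols of $w$ in order of last occurrence. By Lemma 2, $w\Rightarrow ww\Rightarrow wpgw$. The part of the word that starts at the last copy of $w$ still contains $w'$, and we treat $w'$ symmetrically. This gives $x\Rightarrow Pw\,x_0\,w'S$, where $x_0$ begins with $p$ and ends with a word $p'$ of $r$ distinct symbols determined by $w'$.

Record $w$, $w'$, $c(x_0)$, $|P|$, and the cliques containing $P$ and $S$. There are $O(n\beta^n)$ records. By Theorem 2, words with the same record are $t$-confusable. ∎

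**Part (b), converse.** Here $r=3$, and classes are cliques. In a 2-sparse word, every joint has length at least $k-1$. Passing from one 2-stretch to the next involves choosing the joint symbol, in two ways, and a new symbol, in $q-2$ ways. This uses at least $k-1$ positions, and at least $k$ if the joint symbol is the first symbol of the current stretch. Since $(q-2)(\lambda^{1-k}+\lambda^{-k})=1$, there are $O(\lambda^n)$ classes. Now apply Lemma 4.

**Part (b), achievability.** For $q=3$, the blocks of Construction 1 have lengths $k-1$ and $k$, which gives rate $\log\lambda$.

For $q=4$, consider the outputs in Construction 3(i). They are 2-sparse. Collapsing their runs gives their roots, so they lie in distinct classes. Their growth rate tends to $\lambda$ as $m_0\to\infty$. Each of their 3-stretches has at most $m_0$ joints, so these stretches fall into a number of classes bounded in terms of $m_0$.

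Let $\Gamma(x)$ be the sequence of classes of the 3-stretches of $x$. It determines the class of $x$. Suppose $x\Rightarrow y$, one edit turns $y$ into $y'$, and $y'\Rightarrow z$. By Lemma 1, $y$ is 2-sparse and $\Gamma(y)=\Gamma(x)$. So $y'$ is 3-sparse.

In each of $y$ and $y'$, at most eight 3-stretches contain or border the edited place, two for each missing symbol. The remaining 3-stretches are common to both words and are 2-sparse. By Lemma 1, they keep their classes in $z$. So $\Gamma(x)$ and $\Gamma(z)$ agree after at most 8 deletions from each.

Hence, if $x$ and $x'$ are 1-confusable, then $\Gamma(x)$ and $\Gamma(x')$ agree after at most 16 deletions from each. Each output is therefore 1-confusable with only polynomially many others, and the maximal set loses no rate.

**Part (c).** For $0<y<1/2$, define
$$Q(y)=\begin{pmatrix}24y&\rho\\12&\rho\end{pmatrix},\qquad\rho=\sum_{m\ge1}(2y)^m,$$
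with rows and columns indexed by L and R. Its spectral radius increases with $y$. Since
$$(1-2y)\det(I-Q)=96y^2-52y+1,$$
the radius equals 1 at $y_*=1/(26+2\sqrt{145})$.

**Part (c), achievability.** In Construction 3(ii), every overlap of 3-stretches contains a lengthened joint. So the codewords are 3-sparse, and Lemma 1 lets us decode each 3-stretch from its descendant.

A stretch of type R is 2-sparse and keeps its class. A duplication never reduces the number of joints, because each substring $ab^jc$ around a joint either survives or has its middle run lengthened. So a stretch of type L keeps more than $m_0$ joints and is recognized. It also keeps its signature.

It remains to recover the third list entry of $T=Ua^kV$, where $a^k$ is the first joint. Every window lies in $Ua^k$ or in $a^kV$. So any descendant has the form $U'a^kV'$, with $Ua^k\Rightarrow U'a^k$ and $a^kV\Rightarrow a^kV'$. Its second and third entries are then determined by $\sigma(a^kV)$.

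A stretch of type R with $m$ joints adds $mk+O(m)$ symbols. One of type L adds $O(m_0)$ symbols after R, and $k+O(m_0)$ after L. Give each symbol the weight $y^{1/k}$. As $k\to\infty$, the transfer matrix tends to $Q(y)$ with $\rho$ truncated at $m_0$. For $y>y_*$, its spectral radius exceeds 1 once $m_0$, and then $k$, is large. Hence $\liminf kC_4(k,0)\ge\gamma$.

**Part (c), converse.** By Lemma 4, it suffices to cover the 3-sparse words $x$ of length at most $n$ by cliques. Those with at most two symbols form boundedly many classes. Otherwise, let $T_1,\dots,T_N$ be the 3-stretches. Each overlap $B_i=T_i\cap T_{i+1}$ has length at least $k-1$. Its end runs are the last joint of $T_i$ and the first joint of $T_{i+1}$.

*Labels.* Call a joint *long* if its length is at least $k-2$, and *short* otherwise. Call $B_i$ *bare* if both its end runs are short. Two overlaps intersect only if they are consecutive and the 3-stretch between them has a single joint.

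Scanning from the left, pair each unpaired bare $B_i$ with $B_{i+1}$ whenever $B_{i+1}$ is bare and intersects it. Label a 3-stretch R if all its joints are long, or if it lies between two paired overlaps. Label the others L. The *skeleton* of $x$ consists of the labels, the classes of the R-stretches, and the signatures of the L-stretches.

Let $u$ count the joints in R-stretches, $e$ the long joints in L-stretches, $v$ the adjacent pairs LL, and $f$ the unpaired bare overlaps. The long joints, the unpaired bare overlaps, and the first members of the pairs are pairwise disjoint. Hence $u+e+f\le\ell:=n/(k-2)$.

An overlap between two L-stretches is either bare and unpaired, or contains a long joint counted by $e$. No such joint serves two overlaps, because a stretch whose only joint is long has label R. So $v\le e+f$, and
$$u+e\le\ell,\qquad u+v\le\ell.\tag{2}$$

*Cliques within a skeleton.* The *head* of an L-stretch is its list up to and including the 2-stretch that begins with its first short joint. The *tail* is defined symmetrically. The skeleton fixes two entries of each head and each tail. Altogether there are at most $e$ further entries.

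For each L-stretch, use fair coin tosses to extend the first two entries rightward to a list $H$, and the last two leftward to a list $H'$, each with $n+3$ entries. Call $x$ *consistent* with the outcome if each head is a prefix of its $H$ and each tail is a suffix of its $H'$. By (2), this has probability at least $2^{u-\ell}$. There are fewer than $4^{n+1}$ words. By a union bound, some $O(n2^{\ell-u})$ outcomes cover all words with this skeleton.

We show that the words consistent with one outcome form a clique. In each $B_i$, duplicate a pair of distinct adjacent symbols twice. Cut the resulting six symbols so that each side has at least two of them and the left side ends with the smaller symbol. This gives $x\Rightarrow X_1\cdots X_N$, where $X_i$ has the list and the joints of $T_i$, and the skeleton determines its end symbols. For label R, the class of $X_i$ is now determined.

For label L, let $\Theta$ be the root with list $H$ that starts with the first symbol of $X_i$ and ends with three distinct symbols, forming a word $p$. Write $X_i=PwS$, where $w=ab^jc$ is the first short joint with its neighbors. The root of $Pw$ is a prefix of $\Theta$ ending in $abc$. Let $z$ be the rest of $\Theta$, so $|z|\ge3$.

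In a ternary root, successive occurrences of a symbol are at distance at most 4. Since $j\le k-3$, Lemma 2 applies to $w$ and $z$, and gives
$$X_i\Rightarrow PwwS\Rightarrow(Pwz)\,p\,g\,wS,\qquad Pwz\approx\Theta .$$
The suffix $wS$ contains the last short joint with its neighbors, and we treat that joint symmetrically. So $X_i\Rightarrow\Pi X_0\Pi'$, where the skeleton and the outcome determine the classes of $\Pi$ and $\Pi'$ and the three distinct symbols at each end of $X_0$. Theorem 2 with $h=r=3$ shows that any two such words are confusable. This proves the clique property.

*Counting.* Let $y<y_*$. By (2), $2^{\ell-u}\le y^{-\ell}y^u(2y)^v$. Given its predecessor, an L-stretch has at most 12 signatures, and an R-stretch with $m$ joints has at most $2^m$ classes. Therefore
$$\sum_{\text{skeletons}}y^u(2y)^v=O\Big(\sum_{N\ge0}\|Q(y)^N\|\Big)<\infty .$$
So $O(ny^{-n/(k-2)})$ cliques suffice. Lemma 4, with $y\to y_*$, gives $C_4(k,0)\le\gamma/(k-2)$. ∎
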